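\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}^{n-1}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}

\begin{document}

\title[The exact regularity of the Born approximation]{Fixed angle and full data scattering: the exact regularity of the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\in W^{\beta,2}(\RR^n)$ be a compactly supported complex potential, where $n\ge2$, $\beta\ge0$ and $\beta>(n-4)/2$. We determine, endpoints included, the Sobolev spaces that always contain the difference between $q$ and its fixed angle Born approximation $q_\theta$. The optimal gain is $\min(1,(6\beta-3n+11)/8)$ derivatives. In particular, $q_\theta$ can be more singular than $q$ when $n\ge4$. For full data, for almost every incident direction, and for radial potentials, the optimal gain is instead $\min(1,\beta-(n-4)/2)$. Each of the two gains is attained for all but one value of $\beta$.
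\end{abstract}

\maketitle

\section{Introduction and main results}

To first order, the scattering amplitude of the Hamiltonian $-\Delta+q$ is the Fourier transform of $q$. Inverting this linear relation produces a Born approximation of the potential. We write $q_\theta$ for the one obtained from plane waves with the fixed directions $\pm\theta\in\SP$, and $q_F$ for the full data approximation, which is the mean of $q_\theta$ over $\theta$ (the definitions are in section \ref{sec.2}). When $q$ is large there is no reason for $q-q_\theta$ to be small, but it may be smoother than $q$. In that case the leading singularities of $q$ can be read from the data.

This was discovered for full data by P\"aiv\"arinta and Somersalo \cite{PSo}, and studied for complex potentials by Barcel\'o, Faraco, Ruiz and Vargas \cite{BFRV}. The fixed angle case was treated by Ruiz \cite{R}, Serov \cite{S} and Mero\~no \cite{M1}. See \cite{RV,M2,M3} for backscattering, and \cite{RS} for uniqueness from fixed angle data.

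We use the Sobolev spaces $W^{\beta,2}=W^{\beta,2}(\RR^n)$, normed by $\norm{\widehat f}_{L^2_\beta}$, where $\norm{g}_{L^2_\beta}=\norm{\jp{\cdot}^\beta g}_{L^2}$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. Throughout the paper
\begin{equation}\label{eq.range}
n\ge2,\qquad \beta\ge0,\qquad s:=\beta-\frac{n-4}{2}>0 .
\end{equation}
The last condition is the one under which $W^{\beta,2}\subset L^r_{loc}$ for some $r>n/2$, the standard hypothesis for constructing the scattering solutions. We do not consider potentials outside this range.

The best results that we know of for fixed angle data are those of \cite{M1}. There it is shown that $q-q_\theta\in W^{\alpha,2}$, modulo $C^\infty$, for all compactly supported $q\in W^{\beta,2}$ if $s>1/2$ and $\alpha<\beta+\min(1,s-1/2)$. It is also shown, with radial examples, that $\alpha\le\beta+\min(1,s)$ is necessary when $s\ge2/(n+1)$. The two bounds differ by up to half a derivative. Our first theorem says that, where they differ, neither is the true one.

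\begin{theorem}[Fixed angle]\label{teo.1}
Assume \eqref{eq.range} and fix $\theta\in\SP$. Then $q-q_\theta\in W^{\alpha,2}$ for every compactly supported $q\in W^{\beta,2}$ if and only if
\begin{equation}\label{eq.A}
\begin{cases}
\alpha\le\beta+1-\frac34\left(\frac{n-1}{2}-\beta\right), &\text{when }\beta<(n-1)/2,\\
\alpha<\beta+1, &\text{when }\beta=(n-1)/2,\\
\alpha\le\beta+1, &\text{when }\beta>(n-1)/2.
\end{cases}
\end{equation}
Moreover, there is a real, compactly supported $q\in W^{\beta,2}$ such that $q-q_\theta\notin W^{\alpha,2}_{loc}$ whenever \eqref{eq.A} fails.
\end{theorem}

The gain is therefore $\min(1,3s/4-1/8)$. For $L^2$ potentials it equals $5/8$ in dimension two and $1/4$ in dimension three. It is positive exactly when $\beta>(3n-11)/6$. If $n\ge4$ and $(n-4)/2<\beta<(3n-11)/6$, then $q_\theta$ need not even belong to $W^{\beta,2}_{loc}$.

The potentials responsible for this are adapted to $\theta$. After averaging in the direction, the necessary condition of \cite{M1} becomes the right one.

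\begin{theorem}[Full data, generic directions and radial potentials]\label{teo.2}
Assume \eqref{eq.range}, and let $q\in W^{\beta,2}$ be compactly supported. If
\begin{equation}\label{eq.F}
\begin{cases}
\alpha\le2\beta-(n-4)/2, &\text{when }\beta<(n-2)/2,\\
\alpha<\beta+1, &\text{when }\beta=(n-2)/2,\\
\alpha\le\beta+1, &\text{when }\beta>(n-2)/2,
\end{cases}
\end{equation}
then
\begin{equation}\label{eq.mean}
\int_{\SP}\norm{q-q_\theta}_{W^{\alpha,2}}^2\,d\sigma(\theta)<\infty .
\end{equation}
Consequently $q-q_F\in W^{\alpha,2}$, and $q-q_\theta\in W^{\alpha,2}$ for almost every $\theta$, and for every $\theta$ if $q$ is radial. Conversely, there is a real, radial, compactly supported $q\in W^{\beta,2}$ such that neither $q-q_F$ nor any $q-q_\theta$ belongs to $W^{\alpha,2}_{loc}$ when \eqref{eq.F} fails.
\end{theorem}

For the quadratic term of $q_F$, the range $\alpha<\beta+\min(1,s)$ was obtained in \cite[Theorem 1.2]{BFRV}. As noted in \cite{M1}, the bounds available for the higher terms were too weak to transfer this to $q-q_F$ when $s\le1$. In backscattering the same range is known for the quadratic term of radial potentials \cite{M3}.

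Both theorems come from the Born series $q_\theta\sim q+\sum_{j\ge2}Q_{\theta,j}(q)$, whose least regular term is the double dispersion operator $Q_{\theta,2}$.

\begin{theorem}\label{teo.Q2}
Assume \eqref{eq.range}, and let $q$ be supported in a fixed ball. Then
\begin{enumerate}[i)]
\item $\norm{Q_{\theta,2}(q)}_{W^{\alpha,2}}\le C\norm{q}_{W^{\beta,2}}^2$ if \eqref{eq.A} holds;
\item $\int_{\SP}\norm{Q_{\theta,2}(q)}^2_{W^{\alpha,2}}\,d\sigma(\theta)\le C\norm{q}_{W^{\beta,2}}^4$ if \eqref{eq.F} holds.
\end{enumerate}
\end{theorem}

The number $3/4$ has a geometric meaning. Let the frequency $\eta$ move in a box centered at $-2K\theta$, of width $\mu$ and of height $\mu^2/K$ in the direction $\theta$. The radius of the associated Ewald sphere changes by only $O(\mu^2/K)$, so its cap of width $\mu$ at the origin moves by $O(\mu^4/K^3)$. For $\mu=K^{3/4}$, a single cap of unit thickness is thus resonant for the whole box.

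For the upper bounds we dominate the Born series by a positive one, and iterate in a norm that combines a supremum and a mean square in the wave number. Spaces weighted by the symbol of a conjugated Laplacian, together with averaging in its parameters, were used by Haberman and Tataru \cite{HT} in the Calder\'on problem. Reducing bilinear $L^2$ estimates to the measure of intersections of shells is a standard technique, see \cite{T}. The endpoint in Theorem \ref{teo.Q2} ii) uses cancellation, which we capture by an inversion that flattens the Ewald spheres. In the examples we borrow from \cite{M1} the idea of taking $\widehat q\ge0$ and looking at an imaginary part.

Section \ref{sec.2} sets up the problems and deduces Theorems \ref{teo.1} and \ref{teo.2} from statements about the terms of the series. Section \ref{sec.3} contains the geometric estimates. They are applied to the full series in section \ref{sec.4}, and Theorem \ref{teo.Q2} is proved in section \ref{sec.5}. The examples are in section \ref{sec.6}, and two technical lemmas are proved in the appendix.

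\section{The scattering problems and the Born series}\label{sec.2}

We put $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and denote surface measures by $\sigma$. The constants in $\lesssim$ and $\sim$ may depend on $n$, on the exponents, and on a ball containing the support of $q$.

Let $R_k$ be the outgoing resolvent, with multiplier $(k^2-|\xi|^2+i0)^{-1}$. The scattering solution and the scattering amplitude are given by
\[
u=e^{ik\theta\cdot x}+R_k(qu),\qquad u_\infty(k,\theta,\theta')=\int e^{-ik\theta'\cdot y}q(y)u(y)\,dy .
\]
By \eqref{eq.range}, $q\in L^r$ for some $n/2<r\le(n+1)/2$. For the dual exponents with $1/t-1/t'=1/r$ one has $\norm{R_k}_{L^t\to L^{t'}}\lesssim k^{n/r-2}$. Hence for $k\ge k_0(q)$ the solution $u$ is given by a Neumann series, and $u_\infty$ is bounded. For these standard facts see \cite{KRS}, \cite{R} and \cite[p.~511]{BFRV}.

Each $\eta$ in the half space $H_\theta=\{\eta\cdot\theta<0\}$ can be written in a unique way as $\eta=k(\theta'-\theta)$ with $\theta'\in\SP$, and then
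\begin{equation}\label{eq.k}
k=k(\eta,\theta)=-\frac{|\eta|^2}{2\theta\cdot\eta}\ge\frac{|\eta|}2 .
\end{equation}
Fix $C_0\ge\max(64,2k_0)$. For $\eta\in H_\theta$ with $|\eta|\ge C_0$ we set $\widehat{q_\theta}(\eta)=u_\infty(k,\theta,\theta')$. On $H_{-\theta}$ we do the same with $-\theta$ in place of $\theta$, and for $|\eta|<C_0$ we set $\widehat{q_\theta}(\eta)=0$. The mean of $\widehat{q_\theta}$ over $\theta\in\SP$ is $\widehat{q_F}$. Increasing $C_0$ changes $\widehat{q_\theta}$ by a compactly supported function that is bounded uniformly in $\theta$. Therefore Theorems \ref{teo.1} and \ref{teo.2} do not depend on $C_0$.

For $\eta\in H_\theta$ with $|\eta|\ge C_0$ let
\[
B_{\theta,j}(\eta)=\int e^{-ik\theta'\cdot y}(qR_k)^{j-1}\big(qe^{ik\theta\cdot(\cdot)}\big)(y)\,dy,
\]
and let $B_{\theta,j}=0$ elsewhere. Define $\widehat{Q_{\theta,j}(q)}=B_{\theta,j}+B_{-\theta,j}$, and let $Q_{F,j}$ be the mean of $Q_{\theta,j}$. Then, pointwise for $|\eta|\ge C_0$ and $\eta\cdot\theta\ne0$,
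\begin{equation}\label{eq.born}
\widehat{q_\theta}-\widehat q=\sum_{j\ge2}\widehat{Q_{\theta,j}(q)} .
\end{equation}

The operator $e^{-ik\theta\cdot x}R_ke^{ik\theta\cdot x}$ has multiplier $-(p-i0)^{-1}$, where
\[
p(\xi)=|\xi|^2+2k\theta\cdot\xi=|\xi+k\theta|^2-k^2 .
\]
The zero set $\Gamma$ of $p$ is the Ewald sphere. We leave implicit the dependence of $p$ and $\Gamma$ on $k$ and $\theta$. In particular, with $k=k(\eta,\theta)$,
\begin{equation}\label{eq.B2}
B_{\theta,2}(\eta)=-(2\pi)^{-n}\int\frac{\widehat q(\xi)\,\widehat q(\eta-\xi)}{p(\xi)-i0}\,d\xi .
\end{equation}
The numerator is smooth and integrable, and $(p-i0)^{-1}=\mathrm{p.v.}\,p^{-1}+\frac{i\pi}{2k}\sigma|_\Gamma$.

Besides Theorem \ref{teo.Q2}, we need the following two results.

\begin{proposition}\label{prop.tail}
Let $q\in W^{\beta,2}$ be compactly supported, $l\ge2$ and $\delta_0=\min(1,5s/8)$. For $C_0$ large enough, depending on $q$ and $\alpha$, the series $\sum_{j\ge l}Q_{\theta,j}(q)$ converges absolutely
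\begin{enumerate}[i)]
\item in $W^{\alpha,2}$, for each $\theta$, if $\alpha<\beta-1/8+(l-1)\delta_0$;
\item in $L^2(\SP;W^{\alpha,2})$, if $\alpha<\beta+(l-1)\delta_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop.ex}
i) Given $\theta$, there is a real, compactly supported $q\in W^{\beta,2}$ such that $Q_{\theta,2}(q)\notin W^{\alpha,2}_{loc}$ whenever \eqref{eq.A} fails.

ii) There is a real, radial, compactly supported $q\in W^{\beta,2}$ such that neither $Q_{F,2}(q)$ nor any $Q_{\theta,2}(q)$ belongs to $W^{\alpha,2}_{loc}$ when \eqref{eq.F} fails.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{teo.1} and \ref{teo.2}]
Since $2\delta_0-1/8>\min(1,3s/4-1/8)$, Proposition \ref{prop.tail} with $l=3$ and \eqref{eq.born} give
\[
q_\theta-q-Q_{\theta,2}(q)\in W^{\alpha_1,2}
\]
for some $\alpha_1$ larger than all the exponents allowed by \eqref{eq.A}. Thus \eqref{eq.A} is sufficient, by Theorem \ref{teo.Q2} i). If $\alpha$ violates \eqref{eq.A} then so does $\min(\alpha,\alpha_1)$, and Proposition \ref{prop.ex} i) completes the proof of Theorem \ref{teo.1}.

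In the same way, $2\delta_0>\min(1,s)$ and the second parts of the three results yield \eqref{eq.mean} and the converse in Theorem \ref{teo.2}. Here bounds in $L^2(\SP;W^{\alpha,2})$ pass to the mean in $\theta$ by Minkowski's inequality. Finally, if $q$ is radial then $\norm{q-q_\theta}_{W^{\alpha,2}}$ does not depend on $\theta$.
\end{proof}

\section{Estimates near the Ewald spheres}\label{sec.3}

Let $K\ge16$ be a power of two, $k\in[K,2K]$ and $\theta\in\SP$. All integrals in $k$ are over $[K,2K]$. Put
\[
m(\xi)=k+|p(\xi)| .
\]
If $d$ is the distance from $\xi$ to $\Gamma$, then $|p(\xi)|=d\,(|\xi+k\theta|+k)$. So $|p|\ge Kd$ and $m\sim(1+d)(k+d)$. It follows that $m$ is comparable to a constant on each unit ball, and that
\begin{equation}\label{eq.m}
K^{-1}\jp\xi^2\lesssim m(\xi)\lesssim K\jp\xi^2 .
\end{equation}
On the shell $\{|p|\le K\}$ we have $m\sim K$ and $\jp\xi\le5K$.

The compact support of $q$ allows us to replace $(p-i0)^{-1}$ by $1/m$. For a function $h=h(k,\theta,\eta)$ let
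\[
N_\gamma(h)^2=K^{-2}\int\!\!\int_{|p(\eta)|\le K}\jp\eta^{2\gamma+2}|h|^2\,d\eta\,dk ,
\]
and let $\Omega_K=\{\eta\in H_\theta:K\le k(\eta,\theta)<2K\}$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem.maj}
There is a function $F\ge0$, independent of $k$ and $\theta$, with $\norm F_{L^2_\beta}\lesssim\norm q_{W^{\beta,2}}$ and the following property. If $h_1=F$ and $h_{j+1}=F*(h_j/m)$, then for every $\gamma\in\RR$
\[
\norm{B_{\theta,j}}_{L^2_\gamma(\Omega_K)}\le C^jN_\gamma(h_j),
\]
with $C$ independent of $j$, $K$ and $\theta$.
\end{lemma}

To treat fixed and averaged directions together, we use a probability measure $\Theta$ on $\SP$ and a function $b$, in one of two cases:
\begin{itemize}
\item[(D)] $\Theta$ is a Dirac mass, and $b(t)=t/K$;
\item[(U)] $\Theta$ is the uniform measure, and $b(t)=(t/K)^{1/2}$.
\end{itemize}
We also put $\Lambda_\mu=1$ if $n\ge3$, and $\Lambda_\mu=1+\mu^{1/2}K^{-1/4}$ if $n=2$.

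\begin{lemma}\label{lem.geo}
Let $\BB$ be a ball of radius $\mu\ge1$, $\zeta\in\RR^n$, $L_1,L_2\ge K$, and
\[
E=\{\xi\in\BB:\ |p(\xi)|\le L_1,\ |p(\xi+\zeta)|\le L_2\}.
\]
\begin{enumerate}[(a)]
\item $|E|\lesssim L_1L_2\,\mu^{n-1}K^{-2}$.
\item If $\jp\zeta\ge\mu$, then $|E|\lesssim L_1L_2\,\Lambda_\mu^2\mu^{n-3}(K+\mu)^{-1}$.
\item If $\BB$ is centered at $0$ and $|\zeta|\ge4\mu$, then
\[
\iint|E|\,dk\,d\Theta\lesssim L_1L_2\,\mu^{n-1}K^{-2}\,b(|\zeta|)^{-2}.
\]
\item If $n=2$, $\zeta\neq0$ and $a(k)\ge0$, then
\[
\int a(k)|E|\,dk\lesssim L_1L_2|\zeta|^{-1}K^{-1/2}\norm a_{L^1}^{1/2}\norm a_{L^\infty}^{1/2}.
\]
\item For every $\xi\in\RR^n$ and $L\ge K$,
\[
\iint\one_{\{|p(\xi)|\le L\}}\,dk\,d\Theta\lesssim LK^{-1}b(\jp\xi)^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Any sphere meets a ball of radius $\mu$ in a set of area $O(\mu^{n-1})$, and $\{|p|\le L\}$ lies within distance $L/K$ of $\Gamma$. Hence
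\begin{equation}\label{eq.shell}
|E|\lesssim\min(L_1,L_2)\,\mu^{n-1}/K,
\end{equation}
which gives (a). We shall use repeatedly that
\begin{equation}\label{eq.diff}
p(\xi+\zeta)-p(\xi)=|\zeta|^2+2\zeta\cdot(\xi+k\theta).
\end{equation}

In (b) and (d) we may assume $L_1\le L_2$, replacing $(\BB,\zeta)$ by $(\BB+\zeta,-\zeta)$ otherwise. Write $\xi+k\theta=t\zeta/|\zeta|+y$ with $y\perp\zeta$. Take polar coordinates in $y$, and use $u=p(\xi)$ as a variable in place of $r=|y|$. By \eqref{eq.diff},
\begin{equation}\label{eq.slice}
|E|\lesssim\int_{|t+|\zeta|/2|\le L_2/|\zeta|}\int_{|u|\le L_1}\frac{\min(r,\mu)^{n-2}}{r}\,du\,dt,\qquad r^2=k^2-t^2+u,
\end{equation}
where the integrand is taken to be zero if $k^2-t^2+u\le0$.

We prove (b). If $|\zeta|<1$ it follows from (a), so assume $|\zeta|\ge1$, and hence $|\zeta|\gtrsim\mu$. The inner integral in \eqref{eq.slice} is $O(L_1\mu^{n-3})$ if $n\ge3$, and $O(L_1^{1/2})=O(L_1K^{-1/2})$ if $n=2$. This settles the case $|\zeta|\ge K$. Let $|\zeta|<K$, so that $\mu\lesssim K$. If $L_2\le K|\zeta|/4$, then $|t|\le3K/4$ and $r^2\ge3K^2/16$, and \eqref{eq.slice} is $O(L_1L_2\mu^{n-2}/(K|\zeta|))$. If $L_2>K|\zeta|/4$, then \eqref{eq.shell} is $O(L_1L_2\mu^{n-1}/(K^2|\zeta|))$. Both quantities are $O(L_1L_2\mu^{n-3}/K)$.

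For (d), note that the domain of integration in \eqref{eq.slice} does not depend on $k$. For fixed $t$ and $u$ there is a $k_*$ such that $r^2\ge K|k-k_*|$ wherever the integrand is not zero. It remains to use $\int a(k)|k-k_*|^{-1/2}dk\lesssim\norm a_{L^1}^{1/2}\norm a_{L^\infty}^{1/2}$.

For (c), let $L=\max(L_1,L_2)$. If $E\ne\emptyset$, then \eqref{eq.diff} and $|\zeta|\ge4\mu$ give
\begin{equation}\label{eq.angle}
\tfrac12|\zeta|^2-2L\le2k|\theta\cdot\zeta|\le\tfrac32|\zeta|^2+2L .
\end{equation}
We claim that, for every $\theta$,
\begin{equation}\label{eq.kint}
\int|E|\,dk\lesssim\frac{L_1L_2\,\mu^{n-1}}{|\zeta|^2+L}.
\end{equation}
If $L\ge|\zeta|^2/8$ this follows from \eqref{eq.shell}. Otherwise we may assume $K|\theta\cdot\zeta|\gtrsim|\zeta|^2$, by \eqref{eq.angle}. Fix the component of $\xi$ orthogonal to $\theta$, put $x=\xi\cdot\theta$, and consider the map $(k,x)\mapsto(p(\xi),p(\xi+\zeta))$. It is injective, because \eqref{eq.diff} determines $x+k$, and then $p(\xi)$ determines $k$. Its Jacobian has modulus $4k|\theta\cdot\zeta|\gtrsim|\zeta|^2$. So the admissible $(k,x)$ have measure $O(L_1L_2|\zeta|^{-2})$, and \eqref{eq.kint} follows. This proves (c) in case (D). In case (U), \eqref{eq.angle} restricts $\theta$ to a band of measure $O((|\zeta|^2+L)/(K|\zeta|))$, and we integrate \eqref{eq.kint} over it.

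In (e) we may assume $|\xi|\ge1$, since the total mass is $K$. For fixed $\theta$, the set of $k$ with $|p(\xi)|\le L$ has length $O(KL/(|\xi|^2+L))$. Indeed, this is trivial if $L\ge|\xi|^2/2$, and otherwise the set is empty unless $|\partial_kp|=2|\theta\cdot\xi|\ge|\xi|^2/(4K)$. This gives case (D). In case (U), only a band of directions of measure $O((|\xi|^2+L)/(K|\xi|))$ contributes.
\end{proof}

\section{Estimates of the multiple dispersion operators}\label{sec.4}

By homogeneity we normalize $\norm F_{L^2_\beta}=1$. The letters $\lambda,\mu$ now run over $1,2,4,\dots$, and we put
\[
A_\mu=\{\mu\le\jp\xi<2\mu\},\qquad F_\mu=F\one_{A_\mu},\qquad c_\mu=\mu^\beta\norm{F_\mu}_{L^2},
\]
so that $\sum c_\mu^2\le1$. Define
\[
Vv=m^{-1/2}\big(F*(m^{-1/2}v)\big),
\]
and define $V_\lambda$ in the same way with $F_\lambda$. The functions $v_j=m^{-1/2}h_j$ satisfy $v_{j+1}=Vv_j$. By the Cauchy--Schwarz inequality, if $v$ is supported in a ball $\BB$,
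\begin{equation}\label{eq.HS}
\norm{V_\lambda v}_{L^2}^2\le\norm v_{L^2}^2\int F_\lambda(\zeta)^2\,W(\zeta)\,d\zeta,\qquad W(\zeta)=\int_\BB\frac{d\xi}{m(\xi)m(\xi+\zeta)} .
\end{equation}

Let $\BB$ have radius $\mu$, and put $\ell_\mu=\log(K+\mu)$. By \eqref{eq.m}, as $\xi\in\BB$, $k$ and $\theta$ vary, each of $m(\xi)$ and $m(\xi+\zeta)$ meets only $O(\ell_\mu)$ dyadic intervals. Therefore $W$ satisfies the bounds (a), (b), (c) of Lemma \ref{lem.geo} with $\ell_\mu^2$ in place of $L_1L_2$. In terms of
\[
X_\mu=K^{-1}\mu^{3/2-s},\qquad Y_\mu=\Lambda_\mu\,\mu^{1/2-s}(K+\mu)^{-1/2},
\]
and under the hypotheses of (b) and (c) respectively, these bounds read
\begin{equation}\label{eq.W}
\mu^{-\beta}W^{1/2}\lesssim\ell_\mu\min(X_\mu,Y_\mu),\qquad
\mu^{-\beta}\Big(\iint W\,dk\,d\Theta\Big)^{1/2}\lesssim\frac{\ell_\mu X_\mu}{b(|\zeta|)} .
\end{equation}
In the same way, (e) gives
\begin{equation}\label{eq.minv}
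\iint m(\xi)^{-1}\,dk\,d\Theta\lesssim\frac{\log K}{K\,b(\jp\xi)^2}.
\end{equation}

\begin{lemma}\label{lem.V}
If $\delta<\delta_1:=\min(1,s,(2s+1)/4)$, then $\norm V_{L^2\to L^2}\lesssim K^{-\delta}$.
\end{lemma}

\begin{proof}
Divide $\RR^n$ into congruent cubes of diameter $\mu$. The images under $V_\mu$ of the pieces of $v$ have boundedly overlapping supports. So \eqref{eq.HS} and \eqref{eq.W} give $\norm{V_\mu}\lesssim\ell_\mu\min(X_\mu,Y_\mu)$. We sum $\ell_\mu X_\mu$ over $\mu\le K^{1/2}$ and $\ell_\mu Y_\mu$ over $\mu>K^{1/2}$. Up to powers of $\log K$, the first sum is at most $K^{-\min(1,(2s+1)/4)}$. The second is at most $K^{-\min(s,(2s+1)/4)}$ if $n\ge3$. If $n=2$, then $s\ge1$ and $Y_\mu\lesssim\mu^{1-s}K^{-1/4}(K+\mu)^{-1/2}$ in this range, which gives $K^{-(2s+1)/4}$.
\end{proof}

We separate the part of $V$ that raises the frequency:
\[
V=V'+V'',\qquad V''v=\sum_{\lambda\ge16\mu}V_\lambda(\one_{A_\mu}v).
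\]
The term with indices $\lambda,\mu$ is supported where $\jp\eta\sim\lambda$. The kernel of $V'$ is nonnegative, is bounded by that of $V$, and is supported where $\jp\eta\lesssim\jp\xi$. Consequently, if $w$ is a nondecreasing function of $\jp\xi$ with $w(2t)\lesssim w(t)$, then $|wV'v|\lesssim V|wv|$, and
\begin{equation}\label{eq.Vprime}
\norm{wV'v}_{L^2}\lesssim K^{-\delta}\norm{wv}_{L^2},\qquad\delta<\delta_1 .
\end{equation}

For $1\le t\le K$ let
\[
\rho(t)=K^{-1}\min(t,K^{3/8}t^{1/2})\ \text{ in case (D)},\qquad\rho(t)=(t/K)^{1/2}\ \text{ in case (U)},
\]
and let $\rho(t)=\rho(K)$ for $t>K$. In both cases $\rho\le b$. For $v=v(k,\theta,\xi)$ we define
\[
\norm v_*=\sup_{k,\theta}\norm v_{L^2_\beta}+\Big(\iint\norm{\rho(\jp\cdot)v}_{L^2_\beta}^2\,dk\,d\Theta\Big)^{1/2}.
\]

\begin{lemma}\label{lem.iter}
If $\delta<\delta_0$, then $\norm{Vv}_*\lesssim K^{-\delta}\norm v_*$.
\end{lemma}

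\begin{proof}
Since $\delta_0\le\delta_1$, the operator $V'$ is covered by \eqref{eq.Vprime}. For $V''$, let $\norm v_*=1$ and $\lambda\ge16\mu$. We apply \eqref{eq.HS} to $\one_{A_\mu}v$, with the ball of radius $2\mu$ centered at $0$. For the supremum we use the first bound in \eqref{eq.W}. For the mean square there are two options: take the supremum of $v$ and integrate $W$, or take the supremum of $W$ and integrate $v$. We obtain
\[
\norm{V_\lambda(\one_{A_\mu}v)}_*\lesssim c_\lambda\ell_\mu\big(\min(X_\mu,Y_\mu)+Z\big),\qquad
Z=\rho(\lambda)\min\Big(\frac{X_\mu}{b(\lambda)},\frac{Y_\mu}{\rho(\mu)}\Big).
\]
Clearly $Y_\mu\le\Lambda_\mu\mu^{-s}$ and $Z\le X_\mu$. We claim that also $Z\le\Lambda_\mu\mu^{-s}$. In case (U), and in case (D) with $\mu\ge K^{3/4}$, this holds because $\rho(\lambda)/\rho(\mu)\le\max(1,(K/\mu)^{1/2})$. In the remaining case $\rho(\mu)=\mu/K$ and $\rho(\lambda)\le K^{-3/8}\lambda^{1/4}$. Bounding the minimum by a geometric mean, we get
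\[
Z\le K^{-3/8}\lambda^{1/4}\big(\lambda^{-1}\mu^{3/2-s}\big)^{1/4}\big(\Lambda_\mu K^{1/2}\mu^{-1/2-s}\big)^{3/4}\le\Lambda_\mu\mu^{-s}.
\]
For fixed $\mu$ the terms are almost orthogonal in $\lambda$, and therefore
\[
\norm{V''v}_*\lesssim\sum_\mu\ell_\mu\,\mu^{-s}\min\big(\mu^{3/2}/K,\Lambda_\mu\big).
\]
If $n\ge3$ we split the sum at $\mu=K^{2/3}$ and get $K^{-\min(1,2s/3)}$, up to powers of $\log K$. If $n=2$, so that $s\ge1$, we split it at $\mu=K^{3/4}$ and get $K^{-\min(1,3s/4-1/8)}$. In both cases the minimum in the exponent is at least $\delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.tail}]
By \eqref{eq.minv} and $m\ge K$, we have $\norm{v_1}_*^2\lesssim K^{-1}\log K$. For $1\le t\le5K$ we have $t^{7/8}/K\lesssim\rho(t)$ in case (D), and $t/K\lesssim\rho(t)$ in case (U). Put $\gamma=\beta-1/8$ in the first case and $\gamma=\beta$ in the second. Since $h_j^2\sim Kv_j^2$ on $\{|p|\le K\}$,
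\[
\int N_\gamma(h_j)^2\,d\Theta\lesssim K\norm{v_j}_*^2 .
\]
We apply Lemmas \ref{lem.maj} and \ref{lem.iter}, absorb the logarithm by decreasing $\delta$, and undo the normalization. As $|\eta|\le4K$ on $\Omega_K$, we get for $j\ge2$, $0<\delta<\delta_0$ and $\alpha\ge\gamma$
\[
\Big(\int\norm{B_{\theta,j}}^2_{L^2_\alpha(\Omega_K)}\,d\Theta\Big)^{1/2}\le\big(C\norm q_{W^{\beta,2}}\big)^jK^{\alpha-\gamma-(j-1)\delta}.
\]
Only $K\ge C_0/4$ contribute. Choose $\delta$ with $\alpha-\gamma<(l-1)\delta$, and then $C_0$ with $C\norm q_{W^{\beta,2}}(C_0/4)^{-\delta}\le1/2$. The sum over $j\ge l$ and dyadic $K$ is then finite.
\end{proof}

\section{Estimates of the double dispersion operator}\label{sec.5}

The endpoints leave no room for logarithms, so the quadratic term needs a separate treatment.

\begin{proof}[Proof of Theorem \ref{teo.Q2} i)]
We work in case (D), with $\norm F_{L^2_\beta}=1$. Put $\nu=(n-1)/2-\beta=3/2-s$.

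Suppose first that $\nu<0$. The argument for \eqref{eq.shell} shows that $\int_\BB m^{-2}\lesssim\mu^{n-1}K^{-2}$ for every ball of radius $\mu$. Summing over dyadic annuli centered at $0$ and at $\eta$, we find
\[
\int\frac{\jp\xi^{-2\beta}\jp{\eta-\xi}^{-2\beta}}{m(\xi)^2}\,d\xi\lesssim\jp\eta^{-2\beta}\int\frac{\jp\xi^{-2\beta}+\jp{\eta-\xi}^{-2\beta}}{m(\xi)^2}\,d\xi\lesssim\jp\eta^{-2\beta}K^{-2}.
\]
By Cauchy--Schwarz, $h_2^2\lesssim K^{-2}\jp\eta^{-2\beta}\,(f*f)$, where $f=\jp\cdot^{2\beta}F^2$ has integral one. Lemma \ref{lem.geo} (e) with $L=K$ now gives
\[
N_{\beta+1}(h_2)^2\lesssim\int_{\jp\eta\le5K}\frac{\jp\eta^2}{K^2}\,(f*f)(\eta)\,d\eta .
\]
This is summable over dyadic $K$, and we conclude by Lemma \ref{lem.maj}.

Suppose now that $0<\nu<3/2$. Let $\varepsilon=1-3\nu/4=3s/4-1/8$ and $\alpha=\beta+\varepsilon$. We must bound $\sum_KN_\alpha(h_2)^2$. Write $h_2=h'+h''$, with $h'=m^{1/2}V'v_1$ and $h''=m^{1/2}V''v_1$. Since $0<s<3/2$, we can choose $\delta$ with $\varepsilon_+:=\max(\varepsilon,0)<\delta<\delta_1$. By \eqref{eq.Vprime} and \eqref{eq.minv},
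\[
N_\alpha(h')^2\lesssim K^{2\varepsilon_+-1-2\delta}\int\norm{v_1}^2_{L^2_{\beta+1}}\,dk\lesssim K^{2\varepsilon_+-2\delta}\log K,
\]
which is summable.

The function $h''$ is the sum, over $\lambda\ge16\mu$ and dyadic $L\ge K$, of
\[
h_{\lambda,\mu,L}=F_\lambda*\big(m^{-1}F_\mu\one_{\{L\le m<2L\}}\big).
\]
Let $E=E(\zeta)$ be the set of Lemma \ref{lem.geo} for the ball of radius $2\mu$ centered at $0$, with $L_1=2L$ and $L_2=K$. By Cauchy--Schwarz,
\[
\int_{|p|\le K}h_{\lambda,\mu,L}^2\,d\eta\le\frac{a(k)}{L^2}\int F_\lambda(\zeta)^2|E(\zeta)|\,d\zeta,\qquad a(k)=\int_{|p|\le2L}F_\mu^2\,d\xi .
\]
We have $\norm a_{L^\infty}\le\mu^{-2\beta}$, and $\norm a_{L^1}\lesssim KL\mu^{-2\beta-2}$ by (e). Put $\tau=1$ if $n\ge3$ and $\tau=1/2$ if $n=2$. Then, for $\zeta\in A_\lambda$,
\[
\int a(k)|E(\zeta)|\,dk\lesssim\frac{KL\mu^{2\nu}}{\lambda^2}\min\Big(1,\frac{L\lambda^2}{\mu^4}\Big)^\tau .
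\]
The first bound in the minimum comes from (c) and $\norm a_{L^\infty}$. The second comes from (b) and $\norm a_{L^1}$ if $n\ge3$, and from (d) if $n=2$. Therefore
\[
N_\alpha(h_{\lambda,\mu,L})\lesssim c_\lambda\lambda^\varepsilon(KL)^{-1/2}\mu^\nu\min\Big(1,\frac{L\lambda^2}{\mu^4}\Big)^{\tau/2}.
\]
We have $0<\nu<2\tau$, because $\nu\le1/2$ when $n=2$. So the sum in $\mu$ is dominated by $\mu^4\sim L\lambda^2$, and
\[
\sum_{L\ge K}\sum_\mu N_\alpha(h_{\lambda,\mu,L})\lesssim c_\lambda\lambda^{\varepsilon+\nu/2}K^{-1/2}\sum_{L\ge K}L^{\nu/4-1/2}\lesssim c_\lambda(\lambda/K)^{1-\nu/4}.
\]
Only $\lambda\lesssim K$ contribute, and the terms are almost orthogonal in $\lambda$. Hence
\[
\sum_KN_\alpha(h'')^2\lesssim\sum_\lambda c_\lambda^2\sum_{K\gtrsim\lambda}(\lambda/K)^{2-\nu/2}\lesssim1 .
\]

The case $\nu=0$ follows by applying the last one with a slightly smaller $\beta$.
\end{proof}

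For the second part we use the following operator on smooth functions on the sphere:
\[
\mathcal Hg(\theta)=\int_{\SP}\frac{g(\omega)}{\theta\cdot\omega-i0}\,d\sigma(\omega).
\]
Its mapping properties are classical, and we recall the proof in the appendix.

\begin{lemma}\label{lem.H}
$\mathcal H$ is bounded on $L^2(\SP)$. If $n\ge4$, then also $\norm{\mathcal Hg}_{L^2}\lesssim\norm{\,|e+\omega|\,g}_{L^2}$, uniformly in $e\in\SP$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{teo.Q2} ii)]
Let $w(r)=r^{-1/2}$ for $r\le1$ and $w(r)=r^\beta$ for $r\ge1$, and put $U(\xi)=w(|\xi|)^2|\widehat q(\xi)|^2$. Since $\norm{\widehat q}_{L^\infty}\lesssim\norm q_{L^2}$, we have $\norm U_{L^1}\lesssim\norm q^2_{W^{\beta,2}}$. We shall prove that
\begin{equation}\label{eq.point}
\int_{\SP}|B_{\theta,2}(\eta)|^2\,d\sigma(\theta)\lesssim|\eta|^{-2\beta-2}I(|\eta|)\,(U*U)(\eta),\qquad I(R)=\int_1^Rr^{1-2s}\,dr .
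\end{equation}
For $R\ge2$, $I(R)$ is comparable to $R^{2-2s}$, $\log R$ or $1$ according as $s<1$, $s=1$ or $s>1$. Thus \eqref{eq.F} says precisely that $R^{2\alpha-2\beta-2}I(R)$ is bounded for $R\ge2$, and the result follows by integrating \eqref{eq.point}.

Fix $\eta=Re$, with $R\ge C_0$ and $e\in\SP$, and let $f(\xi)=\widehat q(\xi)\widehat q(\eta-\xi)$. Cutting $f$ off smoothly at distance $\epsilon$ from $0$ and from $\eta$ changes \eqref{eq.B2} by $O(\epsilon^{n-1})$ for each fixed $\theta$, and $f$ is integrable at infinity. By Fatou's lemma, it suffices to prove the bound with $f$ replaced by a function in $C_c^\infty(\RR^n\setminus\{0,\eta\})$ of smaller modulus, which we still call $f$.

We introduce coordinates $t>0$ and $\omega\in\SP$ by
\[
\frac{\xi}{|\xi|^2}=\frac{e+t\omega}{R}.
\]
Put $P=|\xi||\eta-\xi|$. Using the elementary properties of the inversion and \eqref{eq.k}, we find for $\theta\cdot e<0$
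\[
|\xi|=\frac R{|e+t\omega|},\quad|\eta-\xi|=t|\xi|,\quad d\xi=\frac{P^n}{R^n}\frac{dt}t\,d\sigma(\omega),\quad p(\xi)=P\,\frac{\theta\cdot\omega}{|\theta\cdot e|}.
\]
In particular
\[
\frac1{p-i0}=\frac1P\,\frac{-\theta\cdot e}{\theta\cdot\omega-i0}=\frac1P\Big(1-\frac{\theta\cdot(e+\omega)}{\theta\cdot\omega-i0}\Big).
\]
The function $g(\omega)=R^{-n}\int_0^\infty fP^{n-1}\,dt/t$ does not depend on $\theta$, and
\[
\int\frac{f\,d\xi}{p-i0}=\int_{\SP}g\,d\sigma-\theta\cdot\mathcal H\big[(e+\omega)g\big](\theta).
\]
Choose $\gamma$ with $\max(0,3-4s)<2\gamma<\min(n-1,3)$. This is possible because $s>0$ and $s\ge(4-n)/2$. We apply Cauchy--Schwarz to the first term, using $2\gamma<n-1$. To the second we apply Lemma \ref{lem.H}, using that $\gamma<1$ if $n\le3$ and $\gamma<2$ always. The $L^2$ norm in $\theta$ of the sum is then $O(\norm{\,|e+\omega|^\gamma g}_{L^2})$.

Let $\psi(r)=r^{n-2}w(r)^{-2}$, which equals $r^{n-1}$ for $r\le1$ and $r^{2-2s}$ for $r\ge1$. Cauchy--Schwarz in $t$ gives
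\[
\norm{\,|e+\omega|^\gamma g}^2_{L^2}\le R^{-n}(U*U)(\eta)\,\sup_{\omega\ne-e}\ |e+\omega|^{2\gamma}\int_0^\infty\psi(|\xi|)\,\psi(t|\xi|)\,\frac{dt}t .
\]
For $t\ge2$ we have $|\xi|\sim R/t$, and for $t\le1/2$ we have $|\xi|\sim R$. These two ranges contribute at most a constant times $\psi(R)\int_0^R\psi(r)\,dr/r\lesssim\psi(R)I(R)$. For $1/2\le t\le2$ we have $|\xi|,t|\xi|\ge1$. Since $|e+t\omega|^2=(1-t)^2+t|e+\omega|^2$ and $2\gamma+4s-4>-1$, this range contributes at most a constant times
\[
\psi(R)^2\int_{1/2}^2|e+t\omega|^{2\gamma+4s-4}\,dt\lesssim\psi(R)^2\lesssim\psi(R)I(R).
\]
As $R^{-n}\psi(R)=R^{-2\beta-2}$, we have proved \eqref{eq.point}.
\end{proof}

\section{Optimality of the estimates}\label{sec.6}

We now prove Proposition \ref{prop.ex}. The two examples are built in the same way. Fix a real radial $\varphi\in C_c^\infty(\RR^n)$ such that $\widehat\varphi\ge0$ everywhere and $\widehat\varphi(\xi)\ge1$ for $|\xi|\le3$. A multiple of the convolution of a narrow radial bump with itself will do. Given functions $G_K\ge0$ with $\norm{G_K}_{L^2_\beta}\lesssim1$, we set
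\begin{equation}\label{eq.q}
\widehat q=\widehat\varphi*\sum_{j\ge j_0}j^{-2}\big(G_{K_j}+G_{K_j}(-\,\cdot)\big),\qquad K_j=2^{2^j},
\end{equation}
with $j_0$ large. Then $q\in W^{\beta,2}$ is real and compactly supported, $\widehat q\ge0$, and
\begin{equation}\label{eq.qlow}
\widehat q(\xi)\ge j^{-2}\int_{|z-\xi|\le3}G_{K_j}(z)\,dz .
\end{equation}
Following \cite{M1}, we consider $S_\theta=-\operatorname{Im}\widehat{Q_{\theta,2}(q)}$. By \eqref{eq.B2},
\[
S_\theta(\eta)=\frac{\pi}{2k(2\pi)^n}\int_\Gamma\widehat q(\xi)\,\widehat q(\eta-\xi)\,d\sigma(\xi),\qquad\eta\in H_\theta,\ |\eta|\ge C_0,
\]
and likewise on $H_{-\theta}$. Thus $S_\theta\ge0$ everywhere, and
\begin{equation}\label{eq.loc}
\big|\big(\varphi\,Q_{\theta,2}(q)\big)^\wedge(\eta)\big|\gtrsim(\widehat\varphi*S_\theta)(\eta)\ge\int_{|z-\eta|\le1}S_\theta(z)\,dz .
\end{equation}
The same holds for $Q_{F,2}(q)$, with the mean of $S_\theta$ in place of $S_\theta$.

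\begin{proof}[Proof of Proposition \ref{prop.ex} i)]
Assume $\theta=e_n$ and write $\xi=(\xi',\xi_n)$. Near the origin, $\Gamma$ is the graph of $z_k(\xi')=(k^2-|\xi'|^2)^{1/2}-k$. For $|\xi'|\le k/2$ we have
\begin{equation}\label{eq.graph}
|z_k|\le|\xi'|^2/k,\qquad|\partial_kz_k|\le|\xi'|^2/k^2 .
\end{equation}
Consider the cap and the boxes
\begin{align*}
D_K&=\{|\xi'|\le K^{3/4},\ |\xi_n-z_K(\xi')|\le1\},\\
T_K(c)&=\{|\xi'|\le cK^{3/4},\ |\xi_n+2K|\le cK^{1/2}\}.
\end{align*}
Let $M_K=\int_{|\xi'|\le K^{3/4}}\jp{\xi'}^{-2\beta}d\xi'$, and define
\[
G_K=M_K^{-1/2}\jp\xi^{-2\beta}\one_{D_K}+K^{-\beta}|T_K(1)|^{-1/2}\one_{T_K(3)} .
\]
Since $\jp\xi\sim\jp{\xi'}$ on $D_K$, we have $\norm{G_K}_{L^2_\beta}\lesssim1$. Let $q$ be given by \eqref{eq.q}.

Take $K=K_j$ large and $\eta\in T_K(1)$. By \eqref{eq.k}, $k=|\eta_n|/2+|\eta'|^2/(2|\eta_n|)$, so $|k-K|\le K^{1/2}$. Let $\xi=(\xi',z_k(\xi'))\in\Gamma$ with $|\xi'|\le K^{3/4}$. By \eqref{eq.graph},
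\[
|z_k(\xi')-z_K(\xi')|\le2\qquad\text{and}\qquad\eta-\xi\in T_K(3).
\]
Hence \eqref{eq.qlow} gives
\[
\widehat q(\xi)\gtrsim j^{-2}M_K^{-1/2}\jp{\xi'}^{-2\beta},\qquad\widehat q(\eta-\xi)\gtrsim j^{-2}K^{-\beta}|T_K(1)|^{-1/2}.
\]
Integrating in $\xi'$, we get $S_\theta\gtrsim j^{-4}K^{-\beta-1}M_K^{1/2}|T_K(1)|^{-1/2}$ on $T_K(1)$. Using \eqref{eq.loc} on $T_K(1/2)$, we conclude that
\[
\norm{\varphi\,Q_{\theta,2}(q)}_{W^{\alpha,2}}\gtrsim j^{-4}K_j^{\alpha-\beta-1}M_{K_j}^{1/2}
\]
for all large $j$. With $\nu=(n-1)/2-\beta$, the quantity $M_K^{1/2}$ is comparable to $K^{3\nu/4}$, $(\log K)^{1/2}$ or $1$ according as $\nu>0$, $\nu=0$ or $\nu<0$. Since $\log K_j\sim2^j$, the right side is unbounded whenever \eqref{eq.A} fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.ex} ii)]
Apart from the case $s=1$, $\alpha=\beta+1$, this is essentially contained in \cite[section 5]{M1}. The following example covers all cases at once. With $I$ as in \eqref{eq.point}, let
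\[
G_K=I(K)^{-1/2}|\xi|^{-2\beta-1}\one_{\{1\le|\xi|\le K\}}+K^{-\beta-n/2}\one_{\{K\le|\xi|\le4K\}} .
\]
Since $n-3-2\beta=1-2s$, we have $\norm{G_K}_{L^2_\beta}\lesssim1$. The potential \eqref{eq.q} is now radial.

Let $K=K_j$ be large, $2K\le|\eta|\le3K$ and $\theta\cdot\eta\le-|\eta|/2$. Then $K\le k\le3K$. If $|\xi|\le K$, then $K\le|\eta-\xi|\le4K$. As $\Gamma$ passes through the origin and has radius at least $K$, \eqref{eq.qlow} gives
\[
S_\theta(\eta)\gtrsim\frac{j^{-4}K^{-\beta-1-n/2}}{I(K)^{1/2}}\int_1^Kr^{-2\beta-1}r^{n-2}\,dr=j^{-4}K^{-\beta-1-n/2}I(K)^{1/2}.
\]
For each $\eta$ in the annulus this holds for a fixed proportion of the directions, so the mean of $S_\theta$ obeys the same lower bound. By \eqref{eq.loc}, the $W^{\alpha,2}$ norms of $\varphi\,Q_{\theta,2}(q)$ and $\varphi\,Q_{F,2}(q)$ are both at least a constant times $j^{-4}K_j^{\alpha-\beta-1}I(K_j)^{1/2}$. This is unbounded whenever \eqref{eq.F} fails.
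\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{lem.maj}]
If $f$ is supported in the unit ball centered at $z$, then
\[
\Big|\int\frac{f\,d\xi}{p-i0}\Big|\lesssim m(z)^{-1}\norm f_{C^1}.
\]
This is clear if $\operatorname{dist}(z,\Gamma)\ge2$. Otherwise, take polar coordinates around $-k\theta$, write $p=(r-k)(r+k)$, and use that $(r-k-i0)^{-1}$ is a distribution of order one. A partition of unity then gives, for Schwartz functions $f$,
\begin{equation}\label{eq.pv}
\Big|\int\frac{f\,d\xi}{p-i0}\Big|\lesssim\int m(z)^{-1}\sup_{|\xi-z|\le2}\big(|f(\xi)|+|\nabla f(\xi)|\big)\,dz .
\end{equation}

Let $\Phi=\jp\cdot^{-N}$ with $N>n+\beta$, and put $F=\Phi*|\widehat q|$. Young's inequality gives $\norm F_{L^2_\beta}\lesssim\norm q_{W^{\beta,2}}$. Let $\mathcal G=e^{-ik\theta\cdot x}R_ke^{ik\theta\cdot x}$, $g_1=q$ and $g_{j+1}=q\,\mathcal Gg_j$. Then $B_{\theta,j}(\eta)=\widehat{g_j}(\eta)$ for $k=k(\eta,\theta)$ and $|\eta|\ge C_0$. By the resolvent estimate of section \ref{sec.2}, $g_j\in L^1$ and $\mathcal Gg_j\in L^2_{loc}$.

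Take $\phi\in C_c^\infty$ equal to one on the support of $q$. Since $g_j=\phi g_j$, we have $|\widehat{g_j}|+|\nabla\widehat{g_j}|\lesssim\Phi*|\widehat{g_j}|$. Applying \eqref{eq.pv} to $\widehat\phi(\eta-\cdot)\,\widehat{g_j}$, we obtain
\[
|\widehat{\phi\,\mathcal Gg_j}|\lesssim\Phi*\big(m^{-1}(\Phi*|\widehat{g_j}|)\big).
\]
Now $g_{j+1}=q\cdot\phi\,\mathcal Gg_j$ and $\Phi*\Phi\lesssim\Phi$, so $\Phi*|\widehat{g_{j+1}}|\lesssim F*\big(m^{-1}(\Phi*|\widehat{g_j}|)\big)$. By induction $\Phi*|\widehat{g_j}|\le C^jh_j$, and hence $|\widehat{g_j}|\le C^jh_j$ with a larger $C$.

In the coordinates $\eta=k(\theta'-\theta)$ on $H_\theta$ we have
\[
d\eta=(1-\theta\cdot\theta')\,d\sigma|_\Gamma\,dk=\frac{|\eta|^2}{2k^2}\,d\sigma|_\Gamma\,dk .
\]
Therefore
\[
\norm{B_{\theta,j}}^2_{L^2_\gamma(\Omega_K)}\le C^{2j}K^{-2}\int\!\!\int_\Gamma\jp\eta^{2\gamma+2}h_j^2\,d\sigma\,dk .
\]
The values of $\Phi$ at two points at distance at most one are comparable. This property passes by convolution, with the same constant, to $F$ and to each $h_j$. So the integral over $\Gamma$ is bounded by a constant times the integral over the $1/5$-neighborhood of $\Gamma$, which is contained in $\{|p|\le K\}$.
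\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.H}]
Let $Y$ be a spherical harmonic of degree $l$. We use $(x-i0)^{-1}=i\int_0^\infty e^{-itx}dt$, the formula for the Fourier transform of $Y\,d\sigma$, and Weber's integral \cite[\S13.24]{W}. They give
\[
\mathcal HY=(2\pi)^{n/2}i^{1-l}\Big(\int_0^\infty t^{1-n/2}J_{l+n/2-1}(t)\,dt\Big)Y=2\pi^{n/2}i^{1-l}\,\frac{\Gamma(\frac{l+1}2)}{\Gamma(\frac{l+n-1}2)}\,Y,
\]
where $\Gamma$ now denotes Euler's function. The eigenvalues are $O((1+l)^{-(n-2)/2})$. So $\mathcal H$ is bounded on $L^2(\SP)$, and from $W^{-1,2}(\SP)$ to $L^2(\SP)$ if $n\ge4$. In the latter case the sphere has dimension at least three, and Hardy's inequality $\norm{\,|e+\omega|^{-1}u}_{L^2}\lesssim\norm u_{W^{1,2}}$ holds on it. By duality, $\norm g_{W^{-1,2}}\lesssim\norm{\,|e+\omega|\,g}_{L^2}$.
\end{proof}

\end{document}
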